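# One-bit relaying beyond binary inputs and beyond two hops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ling and Scarlett determined the optimal error exponent for relaying one bit over two binary-input channels, and asked whether a relay can ever gain from using more than two inputs. We extend their exact formula to any number of hops and to all series-parallel networks, and show that it extends to no other acyclic topology. We then answer their question. Three inputs can beat every pair of inputs, no fixed number of inputs always suffices, and the supremum of the gain is a factor of exactly 3/2. For two arbitrary channels, we express the exponent as a limit of finite-dimensional programs with an explicit error bound, and prove that computing it is NP-hard.

## 1. Setting and results

### 1.1 The model

A *network* $G$ is a finite acyclic directed multigraph with a source and a sink, in which every node lies on a source–sink path. Each edge carries an independent discrete memoryless channel (DMC) with finite alphabets. We write $|G|$ for the number of edges and $e^{-\Lambda}$ for the least positive transition probability.

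The source knows a uniform bit $\Theta$. Every edge is used once at each time $1,\dots,n$. A relay's inputs depend only on what it has received earlier. After time $n$ the sink guesses $\Theta$.

Let $p_\theta$ be the error probability given $\Theta=\theta$. We consider deterministic protocols: by Markov's inequality, any randomness can be fixed while at most tripling both $p_0$ and $p_1$. A pair $(a,b)\in[0,\infty)^2$ is *achievable* if there are protocols with $p_0\le e^{-na+o(n)}$ and $p_1\le e^{-nb+o(n)}$. The optimal error exponent is
$$E(G)=\sup\{a:(a,a)\text{ is achievable}\}.$$
For two hops, $P$ followed by $Q$, we write $E(P,Q)$.

For $s\in[0,1]$ define
$$d_s(\mu,\nu)=-\log\sum_{z:\,\mu(z)\nu(z)>0}\mu(z)^{1-s}\nu(z)^s,\qquad C_Q(s)=\max_{w,w'}d_s(Q_w,Q_{w'}),$$
where $Q_w=Q(\cdot|w)$. The divergence $d_s$ is nonnegative and additive over products. It is smooth and concave in $s$, unless the supports are disjoint, in which case it is identically infinite. Also $d_s(\mu,\nu)=d_{1-s}(\nu,\mu)$, so $C_Q(s)=C_Q(1-s)$. For input words $w,w'$, we write $d_s(w,w')$ for the divergence between their output laws.

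A *cut* is a set $S$ of nodes containing the source but not the sink. Let $\partial S$ be the set of edges leaving it, and put
$$C_S(s)=\sum_{e\in\partial S}C_e(s),\qquad F(s)=\min_S C_S(s),\qquad \Phi(G)=\max_{0\le s\le1}F(s).$$
Thus $F(s)$ is the maximum flow under the capacities $C_e(s)$.

### 1.2 Best previously known results

For one hop the exponent is $\max_s C_Q(s)$, by Shannon, Gallager and Berlekamp [1]. The two-hop problem was introduced by Huleihel, Polyanskiy and Shayevitz [2] and by Jog and Loh [3]. Ling and Scarlett proved that
$$E(P,Q)=\max_s\min\{C_P(s),C_Q(s)\}\quad\text{if $P$ and $Q$ both have binary inputs.}\tag{1}$$
Achievability is in [4], and the converse is the main theorem of [5]. Both papers leave the following question open, and I know of no later resolution.

> Are there DMCs $P,Q$ such that every restriction of $Q$ to two inputs is strictly suboptimal?

For larger networks, exact exponents were known under symmetry assumptions: binary-input symmetric-output channels (Wang and Love [6]) and pairwise reversible channels (Ling and Scarlett [7]). For arbitrary channels, [7] determines the exponent within a factor of 4, or 2 in special cases. We use its cut-set bound [7, Theorem 2]:
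$$E(G)\le\min_S\sum_{e\in\partial S}\max_s C_e(s).\tag{2}$$

### 1.3 New results

Call $Q$ *regular* if $C_Q\equiv\infty$, or if for each input $w$ there is a concave function $g_w$ with
$$d_s(Q_w,Q_{w'})\le g_w(s)\le C_Q(s)\qquad\text{for all }w',s.$$
Every binary-input channel is regular: take $g_w(s)=d_s(Q_w,Q_{1-w})$. So is every channel with concave $C_Q$, such as a $q$-ary symmetric channel. Products of regular channels are regular.

A network is *series-parallel* if it is built from single edges by series and parallel composition.

**Theorem 1 (exact exponents).**

(a) In every network, $(a,b)$ is achievable if $(1-s)a+sb\le F(s)$ for some $s\in[0,1]$.

(b) Suppose $G$ is series-parallel and every channel not leaving the source is regular. Then no other pair is achievable. In particular, $E(G)=\Phi(G)$.

(c) If the graph is not series-parallel, some assignment of binary-input channels to its edges has $E(G)>\Phi(G)$.

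For example, a line of channels $Q_1,\dots,Q_m$, with $Q_1$ arbitrary and the others binary-input, has exponent $\max_s\min_j C_{Q_j}(s)$. Formula (1) is the case of two binary-input hops.

Let $E_K(P,Q)$ be the best exponent over restrictions of $Q$ to at most $K$ inputs. Theorem 1 gives, for all DMCs,
$$E_2(P,Q)=\max_s\min\{C_P(s),C_Q(s)\}.\tag{3}$$

Let $P_\varepsilon$ be the binary symmetric channel (BSC) with crossover probability $\varepsilon^2$. For $M\ge2$ and $0<\varepsilon<1/M$, define the *ladder channel* on $\{0,\dots,M-1\}$ by
$$Q_{M,\varepsilon}(z|w)=\begin{cases}\varepsilon&z<w,\\1-w\varepsilon&z=w,\\0&z>w.\end{cases}$$

**Theorem 2 (more inputs help).** Put $L=\log(1/\varepsilon)$ and $\kappa=-\log(1-M\varepsilon)$.

(a) We have
$$E(P_\varepsilon,Q_{M,\varepsilon})\ge\Big(1-\frac1{2M-1}\Big)L-\log(2M),\qquad E_2(P_\varepsilon,Q_{M,\varepsilon})\le\frac23L+\kappa .$$

(b) For $K\ge2$,
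$$E_K(P_\varepsilon,Q_{M,\varepsilon})\le\Big(1-\frac1{4K-4}\Big)L+2\kappa.$$
Hence, for $M=2K-1$ and small $\varepsilon$, every restriction to $K$ inputs is strictly suboptimal.

(c) Every network satisfies $\Phi(G)\le E(G)\le\frac32\Phi(G)$. The constant $\frac32$ is best possible, even for two hops.

With $M=3$ and $\varepsilon=10^{-6}$, part (a) gives $E>9.26$ and $E_2<9.22$. This answers the question of [4, 5].

We next characterize $E(P,Q)$ for arbitrary DMCs $P:\mathcal X\to\mathcal Y$ and $Q:\mathcal W\to\mathcal Z$. Assume $C_Q$ is finite, since otherwise Theorem 1 applies.

Let $\mathcal T$ be the set of distributions on $\mathcal Y$ whose entries are multiples of $1/K$. A *$K$-plan* specifies, for each $k=1,\dots,K$, a pair $(x_k,x_k')\in\mathcal X^2$ and a distribution $\pi_k$ on the finite set of maps $\phi:\mathcal T^{k-1}\to\mathcal W$. For $q,q'\in\mathcal T^K$ put
$$U(q)=\sum_kD(q_k\|P_{x_k}),\qquad U'(q')=\sum_kD(q'_k\|P_{x'_k}),$$
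$$\Psi_s(q,q')=\sum_k\sum_\phi\pi_k(\phi)\,d_s\big(Q_{\phi(q_{<k})},Q_{\phi(q'_{<k})}\big).$$
Define
$$V_K=\frac1K\max_{K\text{-plans}}\ \min_{q,q'}\ \max_s\big[(1-s)U(q)+sU'(q')+\Psi_s(q,q')\big],$$
where the minimum is over pairs with $U(q)$ and $U'(q')$ finite.

**Theorem 3 (arbitrary alphabets).** For $K>|\mathcal X|^2+1$,
$$V_K-\frac{|\mathcal Y|(\Lambda+\log K)}K\ \le\ E(P,Q)\ \le\ \frac{K}{K-|\mathcal X|^2-1}\,V_K .$$
In particular, $E(P,Q)=\lim_K V_K$.

This is not a single-letter formula. The last theorem shows that no formula computable in polynomial time exists unless $\mathsf P=\mathsf{NP}$.

**Theorem 4 (hardness).** Given a BSC $P$ and a DMC $Q$ with rational entries written in binary, it is NP-hard to approximate $E(P,Q)$ within additive error 1.

## 2. A testing lemma

The following is a form of [1, Theorem 5].

**Lemma 5.** Let $\mu=\prod_{i\le N}\mu_i$ and $\nu=\prod_{i\le N}\nu_i$ have overlapping supports. Suppose all positive probabilities of the factors are at least $e^{-\Lambda}$. Let $\varphi$ be $[0,1]$-valued, with $\mathbb E_\mu\varphi\le e^{-a}$ and $\mathbb E_\nu(1-\varphi)\le e^{-b}$ for real $a,b$. Then for some $s\in[0,1]$,
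$$(1-s)a+sb\le d_s(\mu,\nu)+r_0,\qquad r_0=\Lambda\sqrt{2N}+\log4 .$$

*Proof.* Write $d(s)=d_s(\mu,\nu)$. Let $s$ maximize $d(s)-(1-s)a-sb$, and let $\xi=d'(s)+a-b$ be the derivative there. Then $s\xi\ge0$ and $(1-s)\xi\le0$.

On the common support, consider the product distribution $\rho=\mu^{1-s}\nu^se^{d(s)}$. Under $\rho$, the variable $X=\log(\mu/\nu)$ has mean $d'(s)$ and variance at most $N\Lambda^2$. So the event $|X-d'(s)|\le\Lambda\sqrt{2N}$ has probability at least $1/2$. One of $\varphi$ and $1-\varphi$ has $\rho$-integral at least $1/4$ over this event.

Since $\mu=\rho e^{-d(s)+sX}$ and $\nu=\rho e^{-d(s)-(1-s)X}$, we obtain
$$a\le d(s)-sd'(s)+r_0\quad\text{or}\quad b\le d(s)+(1-s)d'(s)+r_0 .$$
These say that $(1-s)a+sb-d(s)-r_0$ is at most $-s\xi$ or at most $(1-s)\xi$, respectively. Both are nonpositive. ∎

## 3. Achievability: Theorem 1(a)

We use the sorted codewords of [4] in a form that can be iterated, together with flow decomposition and pipelining as in [7].

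Fix $s\in(0,1)$. If $d_s(\mu,\nu)\ge\Gamma$ and $Y=\log(\nu/\mu)\in[-\infty,\infty]$, Markov's inequality gives, for real $\lambda$,
$$\mu(Y\ge\lambda)\le e^{-\Gamma-s\lambda},\qquad \nu(Y\le\lambda)\le e^{-\Gamma+(1-s)\lambda}.\tag{4}$$

**Lemma 6.** Suppose a node's observation has laws $\mu,\nu$ under $\Theta=0,1$, with $d_s(\mu,\nu)\ge\Gamma$. Let $c$ be finite with $0<c\le C_Q(s)$, and let $mc\ge\Gamma$. With $m$ uses of $Q$, the node can produce output laws of divergence at least $\Gamma-c-2\log(m+1)$.

*Proof.* Choose inputs $w,w'$ with $d_s(Q_w,Q_{w'})\ge c$. Let $w_j$ consist of $j$ copies of $w'$ followed by $m-j$ copies of $w$. Then $d_s(w_j,w_{j'})\ge(j'-j)c$ for all $j,j'$; this is trivial when $j'<j$.

Put $T=(1-s)(\Gamma+sY)$. By (4),
$$\mu(T\ge u)^{1-s}\le e^{-u},\qquad \nu(T\le u)^s\le e^{u-\Gamma}.$$
The node sends $w_J$, where $J$ is $\lfloor T/c\rfloor$ clipped to $\{0,\dots,m\}$. Then
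$$\mu(J=j)^{1-s}\le e^{-jc},\qquad\nu(J=j')^s\le e^{(j'+1)c-\Gamma}.$$
These bounds are trivial for $j=0$ and $j'=m$, respectively.

By subadditivity of $x^s$ and $x^{1-s}$, the output laws satisfy
$$e^{-d_s}\le\sum_{j,j'}\mu(J=j)^{1-s}\nu(J=j')^se^{-(j'-j)c}\le(m+1)^2e^{c-\Gamma}.\qquad∎$$

Suppose $(1-s)a+sb<f<F(s)$. Choose finite capacities $c_e\le C_e(s)$ that support a flow of value $f$. Decompose the flow into paths $\pi$ with values $f_\pi>0$.

For a large integer $B$, give path $\pi$ exactly $\lceil Bf_\pi/c_e\rceil$ slots on each of its edges $e$. All slots fit into a block of length $B+O(1)$. Apply Lemma 6 successively along each path, starting at the source with $\Gamma=Bf_\pi$. The paths are independent given $\Theta$, so the sink obtains divergence at least $Bf-O(\log B)$.

Start an independent copy of this scheme in every block, advancing one edge per block. For large fixed $B$ and all large $n$, the sink's total divergence is at least $n((1-s)a+sb)$. By (4), the threshold $\lambda=n(a-b)$ achieves $(a,b)$.

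It remains to treat boundary cases. Pairs with a zero coordinate are achieved by a constant guess. For any other pair in the statement, decrease both coordinates slightly and move $s$ into $(0,1)$. This is possible because $F$ is continuous or identically infinite. A diagonal argument completes the proof. ∎

## 4. The converse: Theorem 1(b)

Call a cut *closed* if no edge enters it. Set
$$r=\Lambda\sqrt{2n|G|}+\Lambda|G|+\log(18(n+1)).$$

**Proposition 7.** In any network, suppose every channel not leaving the source is regular. If a protocol has $p_0\le e^{-A}$ and $p_1\le e^{-B}$, then for some $s\in[0,1]$,
$$(1-s)A+sB\le n\min_{S\text{ closed}}C_S(s)+3r .$$

In a series-parallel network, some minimum cut is closed. This follows by induction. For a parallel composition, take the union of closed minimum cuts of the two parts. For a series composition, take the cheaper of the two, adding all nodes of the first part if the cut lies in the second. Since $r=O(\sqrt n)$, the proposition implies Theorem 1(b).

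*Proof of Proposition 7.* Write $\ell(s)=(1-s)A+sB$. Call a closed cut $S$ *light at $t$* if
$$nC_S(t)+3r<\ell(t).$$
Suppose, for a contradiction, that every $t\in[0,1]$ has a light cut. We will assign to each $t$ a direction, left or right, and show that this direction is locally constant.

Fix $t$. Suppose $h$ is concave on $[0,1]$, negative at $t$, and nonnegative somewhere. Then $\{h\ge0\}$ is an interval lying to the left or to the right of $t$. Call this the *side* of $h$. We repeatedly use the following fact.

**(∗)** Suppose two concave functions are each nonnegative somewhere and have a common concave majorant that is negative at $t$. Then they have the same side.

Indeed, both have the side of the majorant.

**Step 1: each light cut has a side.** Let $S$ be light at $t$. A *word* $w$ specifies $n$ inputs for every edge of $\partial S$. Let $\alpha_S(w)$ be the probability that the sink guesses 1 when these inputs are imposed. Since $S$ is closed, $p_0$ is the average of $\alpha_S$ over the word sent under $\Theta=0$. Likewise, $p_1$ is the average of $1-\alpha_S$ under $\Theta=1$.

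Call $(w,w')$ *admissible* if both of the following hold:

- On edges leaving the source, $w$ is the source's codeword for 0, and $\alpha_S(w)\le e^{-A+r}$.
- On edges leaving the source, $w'$ is the source's codeword for 1, and $1-\alpha_S(w')\le e^{-B+r}$.

Admissible pairs exist, even without the slack $r$. By Lemma 5, for each of them the concave function
$$h_{w,w'}(s)=d_s(w,w')+2r-\ell(s)$$
is nonnegative somewhere.

Fix $w$. On edges not leaving the source, replace each summand of $d_s(w,w')$ by the function $g$ of the corresponding symbol of $w$. The summands on source edges are the same for all admissible pairs. This gives a concave majorant of $h_{w,w'}$ that does not depend on $w'$. Its value at $t$ is at most $nC_S(t)+2r-\ell(t)<0$.

By (∗), admissible pairs with the same first word have the same side. The same holds for pairs with the same second word, using $g(1-s)$ and $C_e(1-s)=C_e(s)$. Admissible pairs form a product set, so they all have one side. Call it the side of $S$.

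**Step 2: nested light cuts have the same side.** Let $S\subset S'$ be light at $t$. Define three sets of edges:

- $I$ goes from $S$ to $S'\setminus S$;
- $J$ goes from $S$ to the complement of $S'$;
- $O$ goes from $S'\setminus S$ to the complement of $S'$.

Then $\partial S=I\cup J$ and $\partial S'=J\cup O$. All channels in $O$ are regular. Write $C_I,C_J,C_O$ for the sums of $C_e$ over these sets.

Take an admissible pair $(x,x')$ for $S$ that satisfies the bounds without slack. Represent each channel use inside $S'\setminus S$ by an independent random map from inputs to outputs. By Markov's inequality, we can fix these maps so that both error bounds at most triple.

The word on $O$ is now a deterministic causal function $v(y)$ of the outputs $y=(y_1,\dots,y_n)$ on $I$. Let $\mu=\prod\mu_i$ and $\nu=\prod\nu_i$ be the laws of $y$ under $x$ and $x'$. Define
$$f(y)=\alpha_{S'}(x_J,v(y)),\qquad \tilde f(y)=1-\alpha_{S'}(x'_J,v(y)).$$
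Then $\mathbb E_\mu f\le3e^{-A}$ and $\mathbb E_\nu\tilde f\le3e^{-B}$.

Let $\rho_i\propto\mu_i^{1-t}\nu_i^t$ on the common support, and let $\rho=\prod\rho_i$. Let $\lambda_i(s)$ be the tangent line to $d_s(\mu_i,\nu_i)$ at $t$. Direct calculation gives
$$\lambda_i(0)=D(\rho_i\|\mu_i),\qquad\lambda_i(1)=D(\rho_i\|\nu_i),$$
and both lie in $[0,\Lambda|G|]$. Put $T_k=\sum_{i\le k}\lambda_i$. Then $T_k(t)\le kC_I(t)$.

We claim that a single sequence $y^*$ in the support of $\rho$ satisfies, for all $0\le k\le n$,
$$\mathbb E_\mu[f\mid y^*_{\le k}]\le e^{-A+T_k(0)+r},\qquad\mathbb E_\nu[\tilde f\mid y^*_{\le k}]\le e^{-B+T_k(1)+r}.\tag{5}$$

Draw $y^*$ from $\rho$. The variable
$$\mathbb E_\mu[f\mid y^*_{\le k}]\ \mu(y^*_{\le k})/\rho(y^*_{\le k})$$
has mean at most $3e^{-A}$. It therefore exceeds $18(n+1)e^{-A}$ with probability at most $1/(6(n+1))$. The same holds with $\nu,\tilde f,B$. The total failure probability over all $k$ is at most $1/3$.

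Let $Z_k$ be the centered partial sum of $\log(\mu_i/\nu_i)(y_i^*)$. Then
$$\log\frac{\rho(y^*_{\le k})}{\mu(y^*_{\le k})}=T_k(0)-tZ_k,\qquad\log\frac{\rho(y^*_{\le k})}{\nu(y^*_{\le k})}=T_k(1)+(1-t)Z_k .$$
The outputs on different edges and at different times are independent under $\rho$, so $\operatorname{Var}Z_n\le n|G|\Lambda^2$. By Kolmogorov's inequality, $\max_k|Z_k|\le\Lambda\sqrt{2n|G|}$ with probability at least $1/2$. Thus (5) holds with probability at least $1/6$, which proves the claim.

As in [5], we now pass to good extensions of a prefix. By (5), for each $k$ there are words $v_k,v'_k$ on $O$ that agree with $v(y^*)$ at times $1,\dots,k$ and satisfy
$$\alpha_{S'}(x_J,v_k)\le e^{-A+T_k(0)+r},\qquad1-\alpha_{S'}(x'_J,v'_k)\le e^{-B+T_k(1)+r}.$$
By Lemma 5, for all $j,k$ the concave function
$$H_{j,k}(s)=d_s(x_J,x'_J)+d_s(v_j,v'_k)+(1-s)T_j(0)+sT_k(1)+2r-\ell(s)$$
is nonnegative somewhere.

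The words $v_k,v'_k,v'_{k+1}$ agree up to time $k$, and $0\le\lambda_{k+1}\le r$ on $[0,1]$. Hence $H_{k,k}$ and $H_{k,k+1}$ have the common concave majorant
$$d_s(x_J,x'_J)+\sum_{e\in O}\sum_{i>k}g_{v_k(e,i)}(s)+T_k(s)+3r-\ell(s).$$
Its value at $t$ is at most
$$nC_J(t)+(n-k)C_O(t)+kC_I(t)+3r-\ell(t)=kC_S(t)+(n-k)C_{S'}(t)+3r-\ell(t),$$
which is negative because both cuts are light. The same argument applies to $H_{k,k+1}$ and $H_{k+1,k+1}$, using $g_{v'_{k+1}(e,i)}(1-s)$. By (∗), $H_{0,0}$ and $H_{n,n}$ have the same side.

Now $H_{0,0}$ is the function $h$ of an admissible pair for $S'$. Also $v_n=v_n'$, so
$$H_{n,n}(s)=d_s(x_J,x'_J)+T_n(s)+2r-\ell(s).$$
This majorizes $h_{x,x'}$ and equals it at $t$. So $S$ and $S'$ have the same side.

**Step 3: all light cuts have the same side.** Let $S,S'$ be light at $t$. The cuts $S\cap S'$ and $S\cup S'$ are closed. Submodularity of cut capacity gives
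$$C_{S\cap S'}(t)+C_{S\cup S'}(t)\le C_S(t)+C_{S'}(t).$$
So one of them is light. It is nested with both $S$ and $S'$, and Step 2 applies.

**Step 4: the contradiction.** Each $t$ now has a well-defined side. A cut that is light at $t$ stays light near $t$. For a fixed admissible pair, $\{h_{w,w'}\ge0\}$ is a fixed closed interval that avoids $t$. Hence the side is locally constant, and therefore constant on $[0,1]$. But it must be "right" at $t=0$ and "left" at $t=1$. ∎

## 5. Larger alphabets: Theorem 2

### 5.1 Costs

Say that a channel has *costs* $c(z|w)\in[0,\infty]$ with *slack* $\kappa$ if
$$e^{-\kappa}\varepsilon^{c(z|w)}\le Q(z|w)\le\varepsilon^{c(z|w)}.$$
On $P_\varepsilon$, a flip costs 2 and a correct output costs 0. In this section $L=\log(1/\varepsilon)$, and $\kappa$ is any slack valid for both hops.

An *outcome* is a triple $(\theta,y,z)$ consisting of the bit and the two output sequences. Its cost is the sum over all channel uses. Given $\Theta=\theta$, an outcome of cost $c$ has probability between $e^{-2\kappa n}\varepsilon^c$ and $\varepsilon^c$.

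Let $H$ be a directed graph on the inputs of $Q$, without loops or 2-cycles. Say that $Q$ *realizes* $H$ if:

- **(R1)** whenever $w\to w'$, every output possible under both inputs costs at least 1 under $w$;
- **(R2)** for all $w,w'$, some output costs at most $\mathbf 1\{w\to w'\}$ under $w$ and at most $\mathbf 1\{w'\to w\}$ under $w'$.

The ladder channel has costs $1,0,\infty$ for $z<w$, $z=w$, $z>w$. It realizes the graph in which $w\to w'$ exactly when $w>w'$; for (R2), take $z=\min(w,w')$. The slack $-\log(1-M\varepsilon)$ is valid for both it and $P_\varepsilon$.

### 5.2 A relay that counts its changes of mind

**Lemma 8.** Suppose $Q$ realizes $H$, and $H$ has vertices $v_0,\dots,v_{M-1}$, $M\ge2$, with $v_j\to v_i$ for all $j>i$. Then
$$E(P_\varepsilon,Q)\ge\Big(1-\frac1{2M-1}\Big)L-\log(2|\mathcal Z|).$$

*Proof.* Let $\tau=\lceil n/(2M-1)\rceil$. The source repeats $\Theta$. Let $\Delta_k$ be the number of ones minus the number of zeros among $y_1,\dots,y_k$. The costs of this prefix under the two bits are
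$$u_0(k)=k+\Delta_k,\qquad u_1(k)=k-\Delta_k .$$

The relay keeps a *stage*, initially 0. From an even stage it advances by one when $\Delta_k$ reaches $\tau$. From an odd stage it advances by one when $\Delta_k$ reaches $-\tau$. Stage $M-1$ is final. At time $k+1$ the relay sends $v_j$, where $j$ is its stage after $k$ observations.

We record two facts.

1. Suppose that at time $k$ the relay is in stage $j<M-1$, or is just leaving it. Then $u_\theta(k)\ge k-\tau$ for $\theta\not\equiv j\pmod2$.
2. Suppose it enters stage $M-1$ at time $k$. Then $k\ge(2M-3)\tau$. For $\theta\not\equiv M-1\pmod 2$, we have $u_\theta(k)=k+\tau\ge(2M-2)\tau\ge n-\tau$.

Call an outcome *cheap* if it costs less than $n-\tau$. By Fact 1 with $k=n$ and by Fact 2, the last stage of a cheap outcome has the parity of its bit.

Suppose two cheap outcomes have different bits and the same $z$. Their last stages $j<j'$ have opposite parity. Let $k$ be the time at which the second outcome leaves stage $j$. By Fact 1, it has paid at least $k-\tau$ on the first hop.

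At each of the remaining $n-k$ times, the second outcome sends a symbol of index greater than $j$, while the first sends one of index at most $j$. By (R1), the second pays at least 1 each time. Its total cost is at least $n-\tau$, a contradiction.

So the decoder can be correct on all cheap outcomes. Both error probabilities are then at most $(2|\mathcal Z|)^n\varepsilon^{n-\tau}$. ∎

### 5.3 A good protocol needs a long chain of inputs

Call a directed walk $w_K\to\dots\to w_0$ *linked* if $w_i$ and $w_j$ are adjacent, in either direction, whenever $i-j$ is odd.

**Lemma 9.** Suppose $Q$ realizes $H$, and let $K\ge2$. Then $E(P_\varepsilon,Q)\le(1-1/R)L+2\kappa$ in each of the following cases:

(i) $H$ has no directed walk with $K$ edges, and $R=4K-4$;

(ii) $H$ has no linked walk with $K$ edges, and $R=2K^3$.

*Proof.* Let $n\ge R$ and $\tau=\lfloor n/R\rfloor$. It suffices to show that every protocol errs on some outcome of cost at most $n-\tau$. Suppose a protocol does not.

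Let $x^0,x^1$ be its codewords and $w(y)$ its relay map. Let $u_\theta(y)$ be the cost of $y$ under $x^\theta$. Let $N(w,w')$ count the positions $i$ with $w_i\to w'_i$. Applying (R2) at every position gives an output sequence compatible with both $w(y)$ and $w(y')$. The decoder errs on it under one of the two bits. So for all $y,y',\theta$,
$$u_\theta(y)+N(w(y),w(y'))>n-\tau\quad\text{or}\quad u_{1-\theta}(y')+N(w(y'),w(y))>n-\tau.\tag{6}$$

Put $y^0=x^0$ and $y^1=x^1$, and write $w^j=w(y^j)$. By (6), after exchanging the names of the bits if necessary,
$$N(w^1,w^0)>n-\tau.$$

For $1\le j<K$, set $k_j=(2j-1)\tau$. Let $y^{j+1}$ agree with $y^j$ up to time $k_j$ and with $x^{(j+1)\bmod2}$ afterwards. For $j\ge1$, the sequence $y^j$ copies $x^{j\bmod2}$ outside a set of $(j-1)\tau$ positions. Hence
$$u_{j\bmod2}(y^j)\le(2j-2)\tau .$$

By causality, $w^j$ and $w^{j+1}$ agree up to time $k_j$. Therefore
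$$u_{j\bmod2}(y^j)+N(w^j,w^{j+1})\le(2j-2)\tau+n-k_j=n-\tau.$$
So (6) forces $N(w^{j+1},w^j)>n-k_j-2\tau$. Thus $w_i^{j+1}\to w_i^j$ fails at fewer than $2\tau$ positions $i>k_j$.

The number of positions at which $w_i^K\to\dots\to w_i^0$ fails is consequently less than
$$(2K-3)\tau+\tau+2(K-1)\tau=(4K-4)\tau\le n.$$
So some position carries a walk with $K$ edges. This proves (i).

For (ii), apply (6) to $y^i,y^j$ with $i-j$ odd. Each has cost at most $(2K-2)\tau$ under its own bit. So $w^i$ and $w^j$ are nonadjacent at fewer than $(2K-1)\tau$ positions. There are at most $(K+1)^2/4$ such pairs, and
$$4K-4+(2K-1)(K+1)^2/4\le2K^3.$$
So some position carries a linked walk. ∎

### 5.4 Proof of Theorem 2

(a) The lower bound is Lemma 8. Keeping one term of the sum that defines $d_s$ gives, for $s\le1/2$,
$$C_{P_\varepsilon}(s)\le2sL+\kappa,\qquad C_{Q_{M,\varepsilon}}(s)\le(1-s)L+\kappa.\tag{7}$$
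Since $\min\{2s,1-s\}\le2/3$, the upper bound follows from (3) and symmetry about $1/2$.

(b) A restriction to at most $K$ inputs realizes an acyclic graph on at most $K$ vertices. Apply Lemma 9(i).

(c) The lower bound is Theorem 1(a). For the upper bound, take any channel with finite $C_Q$. Its maximum $c$ is attained at some $s_0\le1/2$, by some pair of inputs. The divergence of this pair is concave and nonnegative in $s$. Hence
$$C_Q(1/3)\ge\frac{2/3}{1-s_0}\,c\quad\text{if }s_0\le\tfrac13,\qquad C_Q(1/3)\ge\frac{1/3}{s_0}\,c\quad\text{if }s_0>\tfrac13.$$
In both cases $C_Q(1/3)\ge\frac23c$, and this is trivial if $C_Q\equiv\infty$. By (2), $E(G)\le\frac32F(1/3)\le\frac32\Phi(G)$.

Sharpness follows from (a), by letting $\varepsilon\to0$ and then $M\to\infty$. ∎

## 6. Other topologies: Theorem 1(c)

First consider the directed Wheatstone bridge, with relays 1 and 2 and the following channels.

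| Edge | Channel | Cost of an error |
|---|---|---|
| source → 1 | BSC with crossover $\sqrt\varepsilon$ | $1/2$ |
| source → 2 | $P_\varepsilon$ | $2$ |
| 2 → sink | $Q_{2,\varepsilon}$ | $1$ |
| 1 → 2 and 1 → sink | noiseless binary | no errors |

As in (7), when $\varepsilon\to0$,
$$\Phi\le L\max_{s\le1/2}\big[s/2+\min\{2s,1-s\}\big]+o(1)=\tfrac56L+o(1).$$

We give a protocol that uses $n=13m$ symbols on each noisy edge. Forwarding adds a constant delay, which does not affect the exponent.

The source repeats $\Theta$. Relay 1 forwards its observations on both outgoing edges. Let $\theta^*$ be a bit that occurs at most $m$ times among relay 1's first $2m$ observations, with a fixed rule for ties. Let $A\ge m$ be the number of its $n$ observations that differ from $\theta^*$.

Relay 2 sends a 1 for each output of $P_\varepsilon$ that equals $\theta^*$, except for the first $2m$ such outputs. Otherwise it sends 0. This is causal, because no 1 is needed before $\theta^*$ is known.

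Let $T$ be the number of outputs of $P_\varepsilon$ equal to $\theta^*$. Let $N$ be the number of ones the sink receives from relay 2. The sink guesses $\theta^*$ exactly when $N>A/2$.

If $\Theta=\theta^*$, an error has $N\le A/2$. Its cost is
$$A/2+2(n-T)+(T-2m)^+-N\ge n-2m=11m .$$
If $\Theta\ne\theta^*$, an error has $N>A/2>0$, so $T\ge2m+N$. Its cost is at least
$$(n-A)/2+2T\ge n/2+4m+A/2\ge11m .$$

There are at most $8^n$ output patterns, so $E\ge\frac{11}{13}L-\log8$. Since $\frac{11}{13}>\frac56$, we have $E>\Phi$ for small $\varepsilon$.

Now take any graph that is not series-parallel. By the classical characterization [8, 9], a two-terminal acyclic digraph is series-parallel if and only if it contains no subdivision of the directed Wheatstone bridge. Choose such a subdivision. Join the source to its first vertex, and its last vertex to the sink, by paths. By acyclicity, these paths are disjoint and meet the subdivision only at those vertices.

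Place each noisy channel on one edge of the corresponding subdivided path. Make all other chosen edges noiseless binary channels. Give the remaining edges binary-input channels with constant output. The function $F$ is unchanged, and the protocol runs with a constant extra delay. ∎

## 7. Arbitrary two-hop channels: Theorem 3

We use the standard type bounds. For $m$ independent samples from $P_x$, a type $q$ has probability between $(m+1)^{-|\mathcal Y|}e^{-mD(q\|P_x)}$ and $e^{-mD(q\|P_x)}$. Throughout, $K$ is fixed and $m\to\infty$.

**Lower bound.** Take an optimal $K$-plan and $K$ blocks of length $m$. In block $k$ the source repeats $x_k$ or $x'_k$, according to its bit.

The relay rounds the type of block $k$ to some $q_k\in\mathcal T$, rounding each entry up or down. Zeros are preserved. For $K\ge3$, changing $u\in[0,1]$ by at most $1/K$ changes $u\log u$ by at most $(\log K)/K$. So rounding increases any finite $D(\cdot\|P_x)$ by at most
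$$\eta=|\mathcal Y|(\Lambda+\log K)/K.$$
The laws $\mu,\nu$ of $q=(q_1,\dots,q_K)$ under the two bits therefore satisfy
$$\mu(q)\le e^{-m(U(q)-K\eta)+o(m)},\qquad\nu(q')\le e^{-m(U'(q')-K\eta)+o(m)}.$$

In block $k$, the relay reserves $\lfloor m\pi_k(\phi)\rfloor$ slots for each map $\phi$ and sends $\phi(q_{<k})$ in them. It sends a fixed symbol in the leftover slots. The resulting words satisfy $d_s(w(q),w(q'))=m\Psi_s(q,q')+O(1)$. Maximum-likelihood decoding gives
$$\begin{aligned}p_0+p_1&\le\sum_{q,q'}\sum_z\min\{\mu(q)Q(z|w(q)),\ \nu(q')Q(z|w(q'))\}\\&\le\sum_{q,q'}\min_s\ \mu(q)^{1-s}\nu(q')^se^{-d_s(w(q),w(q'))}\\&\le e^{-mK(V_K-\eta)+o(m)},\end{aligned}$$
where the sums range over $q,q'$ with $\mu(q)\nu(q')>0$.

**Upper bound.** Take any length-$n$ protocol, and let $p>0$ bound both error probabilities. Put $c=|\mathcal X|^2+1$. Let $m$ be the least multiple of $K$ with $(K-c)m\ge n$.

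We first simulate the protocol in $K$ blocks of length $m$. For each $(x,x')\in\mathcal X^2$, split the times at which the two source codewords equal $(x,x')$ into consecutive batches of size $m$, padding the last batch. Order all batches by their first time, and send one per block. Fill unused blocks with a fixed symbol.

At most $j+|\mathcal X|^2$ batches begin within the first $jm$ times. So in block $j+c$, the relay can send the $j$-th block of its original transmission. The new protocol has the same error probabilities. Its source symbols $(x_k,x'_k)$ are constant within block $k$, and the relay's block $k$ depends only on earlier blocks.

For every $k$ and every $(q_1,\dots,q_k)\in\mathcal T^k$, independently choose a uniformly random length-$m$ string of type $q_k$. Concatenating along the prefixes of $q\in\mathcal T^K$ gives a relay observation $y(q)$, and hence a relay word $w(q)$. Let $\alpha(w)$ be the probability that the decoder guesses 1 when $w$ is sent.

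If $U(q)<\infty$, then $y(q)$ has the law of the relay's observation given $\Theta=0$ and block types $q$. Therefore
$$\mathbb E\,\alpha(w(q))\le p\,(m+1)^{K|\mathcal Y|}e^{mU(q)}.$$
The same holds for $1-\alpha$ and $U'$. By Markov's inequality and a union bound over at most $2|\mathcal T|^K$ events, one choice of strings satisfies
$$\alpha(w(q))\le p\,e^{mU(q)+O(\log m)},\qquad1-\alpha(w(q'))\le p\,e^{mU'(q')+O(\log m)}$$
for all relevant $q,q'$ simultaneously.

Each slot of block $k$ now defines a map $\mathcal T^{k-1}\to\mathcal W$. Let $\pi_k$ be the empirical distribution of these maps. This gives a $K$-plan with $d_s(w(q),w(q'))=m\Psi_s(q,q')$. Applying Lemma 5 to its worst pair $(q,q')$ yields
$$\log(1/p)\le mKV_K+O(\sqrt m).$$
Since $m=n/(K-c)+O(1)$, the upper bound follows.

Finally, $E(P,Q)$ is finite by (2). The two bounds therefore give $V_K\to E(P,Q)$. ∎

## 8. Hardness: Theorem 4

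We use a consistency graph in the style of the reductions for Max Clique [10, 12], and two published results.

- **PCP theorem [11].** For some constant $\gamma>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates more than a $\gamma$ fraction of the clauses.
- **Linear-degree extractors (Zuckerman [12]).** For all constants $\alpha,\delta,\eta\in(0,1)$, there are polynomial-time computable maps $\mathrm{Ext}:\{0,1\}^r\times[D]\to\{0,1\}^{r'}$, with $D=O(r)$ and $r'\ge(1-\alpha)\delta r$, that have the following property. If $J\subseteq\{0,1\}^r$ and $|J|\ge2^{\delta r}$, then the image of the uniform distribution on $J\times[D]$ is within total variation distance $\eta$ of uniform.

**The graph.** Take a formula with $m$ clauses. Use $\alpha=1/2$, $\delta=1/4$ and $\eta=\gamma/4$. Choose $r=O(\log m)$ divisible by 4, with $r\ge16$ and $2^{r/8}\ge4m/\gamma$. Set $M=2^r$ and $R=M^{1/4}\ge16$.

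For $0\le j<M$, let $T_j$ be the set of clauses with indices $\mathrm{Ext}(j,i)\bmod m$, for $i\in[D]$. Reducing a uniform $r'$-bit number modulo $m$ gives a distribution within $m2^{-r'}\le\gamma/4$ of uniform. Hence any $R$ of the sets $T_j$, with distinct indices, together cover at least $(1-\gamma/2)m$ clauses.

The vertices of $H$ are pairs $(j,\sigma)$, where $\sigma$ assigns the variables of $T_j$ and satisfies all its clauses. If some $j$ has no such $\sigma$, reject the formula. Put $(j,\sigma)\to(i,\sigma')$ when $j>i$ and the two assignments agree on their common variables. Since $|T_j|=O(\log m)$, the number $N$ of vertices is polynomial in $m$.

A satisfying assignment gives $M$ vertices as in Lemma 8.

Conversely, suppose $H$ has a linked walk with $K=2R-1$ edges. Its vertices have distinct first coordinates. Those in even positions cover at least $(1-\gamma/2)m$ clauses, and so do those in odd positions. Thus at least $(1-\gamma)m$ clauses are covered by both groups.

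Each variable of such a clause is assigned by both groups. Every even vertex agrees with every odd vertex, so this variable receives the same value throughout the walk. These values satisfy at least $(1-\gamma)m$ clauses. So a no-instance has no linked walk with $K$ edges. Note that $2K^3\le16R^3\le M$.

**The channel.** The inputs of $Q$ are the vertices of $H$. Its outputs are the sets of one or two vertices. For $w'\ne w$, input $w$ produces $\{w,w'\}$ with probability $\varepsilon/N$ if $w\to w'$, and with probability $1/N$ otherwise. It produces $\{w\}$ with the remaining probability, which is at least $1/N$.

Give these three kinds of output costs $1,0,0$. Then $Q$ realizes $H$ with slack $\log N$, and $|\mathcal Z|\le N^2$. Take $\varepsilon=N^{-30M}$, which has polynomially many bits. The slack $\log N$ is then also valid for $P_\varepsilon$. Lemmas 8 and 9(ii) give
$$\begin{aligned}E(P_\varepsilon,Q)&\ge\Big(1-\frac1{2M-1}\Big)L-3\log N&&\text{for satisfiable formulas},\\E(P_\varepsilon,Q)&\le\Big(1-\frac1M\Big)L+2\log N&&\text{for no-instances}.\end{aligned}$$
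The gap is at least $L/(3M)-5\log N=5\log N>3$. An approximation within additive error 1 therefore distinguishes the two cases. ∎

## References

1. C. E. Shannon, R. G. Gallager and E. R. Berlekamp, Lower bounds to error probability for coding on discrete memoryless channels I, *Information and Control* 10 (1967), 65–103.
2. W. Huleihel, Y. Polyanskiy and O. Shayevitz, Relaying one bit across a tandem of binary-symmetric channels, *Proc. ISIT*, 2019.
3. V. Jog and P.-L. Loh, Teaching and learning in uncertainty, *IEEE Trans. Inf. Theory* 67 (2021), 598–615.
4. Y. H. Ling and J. Scarlett, Optimal rates of teaching and learning under uncertainty, *IEEE Trans. Inf. Theory*, 2021; arXiv:2104.06565.
5. Y. H. Ling and J. Scarlett, Optimal 1-bit error exponent for 2-hop relaying with binary-input channels, arXiv:2311.14251.
6. C.-C. Wang and D. J. Love, Optimal learning rate of sending one bit over arbitrary acyclic BISO-channel networks, *Proc. ISIT*, 2023.
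7. Y. H. Ling and J. Scarlett, Maxflow-based bounds for low-rate information propagation over noisy networks, arXiv:2304.02226.
8. R. J. Duffin, Topology of series-parallel networks, *J. Math. Anal. Appl.* 10 (1965), 303–318.
9. J. Valdes, R. E. Tarjan and E. L. Lawler, The recognition of series parallel digraphs, *SIAM J. Comput.* 11 (1982), 298–313.
10. U. Feige, S. Goldwasser, L. Lovász, S. Safra and M. Szegedy, Interactive proofs and the hardness of approximating cliques, *J. ACM* 43 (1996), 268–292.
11. S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, Proof verification and the hardness of approximation problems, *J. ACM* 45 (1998), 501–555.
12. D. Zuckerman, Linear degree extractors and the inapproximability of Max Clique and Chromatic Number, *Theory of Computing* 3 (2007), 103–128.
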